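\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[pro]{Remark}
\numberwithin{equation}{section}

\title{\Large\textbf{Forced vibrations with non-monotone nonlinearities:\\ a proof by a single contraction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorems of Berti and Biasco on the existence and regularity of time-periodic solutions of a completely resonant wave equation with non-monotone forcing. A reflection of the domain turns the linearized kernel equation into an averaging equation on the circle. As a result, one explicit iteration solves the kernel and range equations together. Its linearization contracts both in $L^\infty$ and in $L^2$, and this one estimate yields existence as well as regularity of every order.
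\end{abstract}

\tableofcontents

\section{Introduction}

This note is concerned with the forced string
\begin{equation}\label{P}
\begin{cases}
\square u:=u_{tt}-u_{xx}=\e f(t,x,u),\\
u(t,0)=u(t,\pi)=0,\\
u(t+2\pi,x)=u(t,x),
\end{cases}
\end{equation}
where $f$ has period $2\pi$ in $t$ and $|\e|$ is small. When $\e=0$, every wave $p(t+x)-p(t-x)$ with a $2\pi$-periodic profile $p$ is a solution. When $\e\ne0$, the forcing $f(t,x,u)$ must be orthogonal to all these waves. This infinite system of conditions is the \emph{kernel equation}, and solving it is the whole difficulty.

Early studies of \eqref{P} are due to Vejvoda [V64] and Hale [H67]. Rabinowitz [R67] solved the problem when $\partial_uf$ has a positive lower bound; see also [DST68], [L69], [BN78], and [R71] for weakly monotone $f$. Without monotonicity, Willem [W81] and Hofer [H82] obtained solutions for a dense set of external forces, and Coron [C83] removed the kernel by imposing a symmetry.

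Berti and Biasco [BB06] treated nonlinearities such as $u^{2k}+h(t,x)$ with no symmetry assumption on $h$; see also the book [B07]. They minimize a reduced action on a ball of $H^1$, and show that the minimizer is interior by successive $L^{2k}$, $L^\infty$ and $H^1$ estimates. A further induction, with truncations and difference quotients, gives regularity. The closest later work known to us is that of Caicedo, Castro and Duque [CCD11], who obtain weak solutions by analysing an operator that describes the projection on the kernel.\footnote{We describe [CCD11] from memory, and do not attempt a detailed comparison with its hypotheses or its proofs.} The contraction principle has been applied to non-monotone kernel equations in that line of research, for instance in [S14]; see [CCDS17] for a review.

Here we prove the three theorems of [BB06] in full, including regularity and the bounds in $\e$. There is no variational argument, no operator on the kernel is inverted, and no limit equation has to be solved first. The only tools taken for granted are the contraction principle and elementary facts on Sobolev spaces.

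\subsection{Main Results}

Let $\T:=\R/2\pi\mathbb{Z}$ and $\Omega:=\T\times(0,\pi)$. We use the Banach spaces
\[
X_0:=H^1(\Omega)\cap C^{1/2}(\oO),\qquad
X_j:=H^{j+1}(\Omega)\cap C^j(\oO)\quad(j\ge1),
\]
and the subspace $E\subset X_0$ of functions that vanish at $x=0,\pi$. A function $u\in E$ is a \emph{weak solution} of $\square u=g\in L^2(\Omega)$ if $\int_\Omega u\,\square\varphi=\int_\Omega g\varphi$ for every $\varphi\in C^2(\oO)$ vanishing at $x=0,\pi$. Since $u$ and $\varphi$ lie in $H^1_0(\Omega)$, this is the same as $\square u=g$ in the sense of distributions. Put
\[
N:=\{\,p(t+x)-p(t-x)\ :\ p\in L^2(\T)\,\},
\]
and let $N^\perp$ be its orthogonal complement in $L^2(\Omega)$. Throughout, $k\ge1$ is an integer. The following theorems are those of [BB06], with the same numbering.

\begin{thm}\label{t1}
Let $f=\beta u^{2k}+h(t,x)$, where $\beta\ne0$ is a constant and $h\in N^\perp$ is positive a.e.\ or negative a.e. For small $|\e|$, problem \eqref{P} has a weak solution $u\in E$ with $\|u\|_E\le C|\e|$. If $h\in H^j(\Omega)\cap C^{j-1}(\oO)$ for some $j\ge1$, then $u\in X_j$ and $\|u\|_{X_j}\le C_j|\e|$.
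\end{thm}

The main theorem allows a variable coefficient and terms of higher order.

\begin{thm}\label{t2}
Let $f=\beta(x)u^{2k}+\cR(t,x,u)+h(t,x)$, and assume that
\begin{itemize}
\item $\beta\in C([0,\pi])$ has no zero in $(0,\pi)$, and $\beta(\pi-x)=\beta(x)$;
\item $\cR,\cR_t,\cR_u\in C(\oO\times\R)$ and, uniformly in $(t,x)$ as $u\to0$,
\begin{equation}\label{R}
\cR=o(u^{2k}),\qquad \cR_t=O(u^{2k}),\qquad \cR_u=o(|u|^{2k-1});
\end{equation}
\item $h\in N^\perp$, and $\square H_0=h$ has a weak solution $H_0\in E$ with no zero in $\Omega$.
\end{itemize}
{\bf (i) (Existence)} For small $|\e|$, problem \eqref{P} has a weak solution $u\in E$ with $\|u\|_E\le C|\e|$.

\smallskip\noindent
{\bf (ii) (Regularity)} Let $j\ge1$. If $h\in H^j(\Omega)\cap C^{j-1}(\oO)$, $\beta\in H^j(0,\pi)$ and $\cR,\cR_t,\cR_u\in C^j(\oO\times\R)$, then $u\in X_j$. In particular $u$ is classical when $j\ge2$. If in addition
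\begin{equation}\label{Rj}
\partial_t^l\partial_x^m\partial_u^n\cR=O(|u|^{2k-n})
\qquad(l+m+n\le j+1,\ \ m\le j,\ \ n\le 2k)
\end{equation}
uniformly in $(t,x)$ as $u\to0$, then $\|u\|_{X_j}\le C_j|\e|$.
\end{thm}

\begin{rem}
The proof gives a little more. The threshold for $|\e|$ does not depend on $j$, the solution is locally unique (Remark \ref{uniq}), and the sign condition on $H_0$ can be relaxed (Remark \ref{weaker}).
\end{rem}

The same argument covers perturbations of a strongly monotone term.

\begin{thm}\label{t3}
Let $f=f_1(t,x,u)+f_2(x,u)$, where $f,f_t,f_u$ are continuous and $\partial_uf_1\ge\gamma>0$. Suppose that $f_2$ is even under each of the reflections $u\mapsto-u$ and $x\mapsto\pi-x$, or odd under each of them. For small $|\e|$, problem \eqref{P} has a weak solution $u\in E$. If $f,f_t,f_u\in C^j(\oO\times\R)$ for some $j\ge1$, then $u\in X_j$.
\end{thm}

\subsection{Scheme of the Proof}

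The measure preserving involution
\[
\sigma(t,x):=(t+\pi,\pi-x)
\]
of $\oO$ exchanges $t+x$ and $t-x$ modulo $2\pi$, so it changes the sign of every element of $N$. Consequently, when the kernel equation is linearized, the coefficient $a=\partial_uf$ enters only through $b=a+a\circ\sigma$. The linearized operator on profiles is
\[
(Lp)(y)=\frac1\pi\int_0^\pi b(y-s,s)\,\big(p(y)-p(y-2s)\big)\,ds .
\]
If $b\ge0$ and $\tau>0$ is small, then $p-\tau Lp$ is a weighted average of values of $p$. If $b$ is also positive away from the boundary, this averaging contracts the functions of zero mean (Lemma \ref{key}).

For the nonlinearity $u^{2k}$, linearized at $H+v$ with $\square H=h$ and $v\in N$, we have
\[
b=2k\big[(H+v)^{2k-1}+(H\circ\sigma-v)^{2k-1}\big].
\]
Wherever $H+H\circ\sigma>0$, this has a positive lower bound \emph{independent of $v$}. Hence the iteration can start from $v=0$, however far that is from the solution. The time derivatives of the iterates obey the linearized recursion, so they stay bounded, and this gives regularity. Finally, $H+H\circ\sigma$ is half the integral of $h$ over a rectangle. This identity replaces the construction of a positive solution of $\square H=h$, the ``maximum principle'' of [BB06].

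Several ingredients are borrowed. The involution is the one used by Coron [C83]. The rescaling of $u$, the cancellation of even terms, the lower bound for a sum of two odd powers, and the idea of discarding two boundary strips are all in [BB06], where they serve to estimate integrals. The formulas of Section \ref{pre} are classical; compare [L69], [BCN80]. Taking small steps to solve a monotone equation is Zarantonello's method [Z60]. The proof of Lemma \ref{key} combines Doeblin's argument for Markov chains with Schur's test. Our contribution is to combine these into one iteration that proves the entire statement.

\medskip\noindent
{\bf Notations:} $\|\cdot\|_r$ is the $L^r$ norm on $\T$ or $\Omega$ for Lebesgue measure normalized to have total mass one, and $r$ is always $2$ or $\infty$. Integrals are not normalized. We write $\mathbf 1_\Sigma$ for the indicator function of the strip $\Sigma:=\T\times[\pi/8,7\pi/8]$. On functions on $\T$, the symbol $\partial_t$ is the ordinary derivative.

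\section{Preliminaries}\label{pre}

For $p\in L^2(\T)$ and $g\in L^2(\Omega)$ define
\begin{align*}
(Jp)(t,x)&:=p(t+x)-p(t-x),\\
(Qg)(y)&:=\frac1\pi\int_0^\pi\big[g(y-s,s)-g(y+s,s)\big]\,ds .
\end{align*}
Both operators preserve continuity, commute with $\partial_t$, and have norm at most $2$ in $L^r$. The function $Qg$ has zero mean. By Fubini's theorem $\int_\Omega g\,Jp=\pi\int_\T p\,Qg$, so
\[
N^\perp=\ker Q .
\]
We have $(Jp)\circ\sigma=-Jp$. The substitution $s\mapsto\pi-s$ in the second term of $Qg$ gives
\begin{equation}\label{Qs}
(Qg)(y)=\frac1\pi\int_0^\pi(g-g\circ\sigma)(y-s,s)\,ds .
\end{equation}

We need two standard facts on the linear equation. Both are proved in the Appendix.

\begin{lem}\label{lin}
There is a bounded linear operator $K:L^2(\Omega)\to X_0$ that commutes with $\partial_t$ and is bounded from $H^j(\Omega)$ to $H^{j+1}(\Omega)$ and from $C^j(\oO)$ to $C^{j+1}(\oO)$ for every $j\ge0$. If $Qg=0$, then $Kg\in E$ and $\square Kg=g$.
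\end{lem}

In particular we may fix $\kappa>0$ such that $\|Kg\|_r\le\kappa\|g\|_r$ for $r=2,\infty$.

\begin{lem}\label{rect}
Let $D(t,x)$ be the rectangle with vertices $(t,x)$, $(t+x,0)$, $(t+\pi,\pi-x)$ and $(t+\pi-x,\pi)$. If $h\in L^2(\Omega)$, then every weak solution $H\in E$ of $\square H=h$ satisfies
\begin{equation}\label{Theta}
H+H\circ\sigma=\Theta,\qquad\text{where}\quad\Theta(t,x):=\frac12\int_{D(t,x)}h .
\end{equation}
\end{lem}

\section{The Lyapunov-Schmidt decomposition}

All three theorems will follow from a statement about the equation
\begin{equation}\label{PF}
\square u=h+\mu F(t,x,u;\e),\qquad F=\beta(x)u^{2k}+S(t,x,u;\e),
\end{equation}
with two small parameters $\mu$ and $\e$. In this section $h\in N^\perp$, $H:=Kh$, and $\beta$ is any continuous function on $[0,\pi]$, possibly zero. We make two assumptions.

\begin{itemize}
\item[(F1)] $S$ and $S_u$ are continuous on $\oO\times\R\times[-1,1]$. The derivative $S_t$ is continuous for each fixed $\e$, and is bounded on bounded subsets of $\oO\times\R\times[-1,1]$.
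\item[(F2)] There is $c>0$ such that, for all $\zeta\in\oO$ and $v\in\R$,
\[
F_u\big(\zeta,H(\zeta)+v;0\big)+F_u\big(\sigma\zeta,H(\sigma\zeta)-v;0\big)\ \ge\ 6c\,\mathbf 1_\Sigma(\zeta).
\]
\end{itemize}

\begin{pro}\label{main}
Assume {\rm(F1)} and {\rm(F2)}.

{\rm(i)} For small $|\e|$ and $|\mu|$, equation \eqref{PF} has a weak solution $u\in E$, bounded in $E$ independently of $\e$ and $\mu$.

{\rm(ii)} Let $j\ge1$. If $h\in H^j\cap C^{j-1}$, $\beta\in H^j$, and $S,S_t,S_u$ are of class $C^j$ in $(t,x,u)$, then $u\in X_j$. If the $C^j$ norms of $S,S_t,S_u$ on each bounded set are bounded independently of $\e$, then $u$ is bounded in $X_j$ independently of $\e$ and $\mu$.
\end{pro}

Write $F(u)$ for the function $F(t,x,u(t,x);\e)$, and similarly $F_u(u)$. We look for $u=H+Jp+w$, where $p$ has zero mean and
\begin{equation}\label{LS}
QF(u)=0,\qquad w=\mu KF(u).
\end{equation}
These are the kernel equation and the range equation. If they hold with $p\in H^1(\T)$ and $w$ continuous, then by Lemma \ref{lin} the function $u$ lies in $E$ and solves \eqref{PF}.

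\subsection{The Kernel estimate}

\begin{lem}\label{key}
Let $c,M>0$ and $\tau:=1/(4M)$. Suppose that $a\in C(\oO)$ satisfies
\begin{equation}\label{adm}
|a|\le M,\qquad b:=a+a\circ\sigma\ \ge\ 6c\,\mathbf 1_\Sigma-2c .
\end{equation}
Then, for $r=2,\infty$ and every $p\in L^r(\T)$ of zero mean,
\[
\|p-\tau Q(a\,Jp)\|_r\le(1-c\tau)\|p\|_r .
\]
\end{lem}

\begin{proof}
Put $q:=p-\tau Q(a\,Jp)$. By \eqref{Qs} and $(Jp)\circ\sigma=-Jp$,
\[
Q(a\,Jp)(y)=\frac1\pi\int_0^\pi b\,\big(p(y)-p(y-2s)\big)\,ds,\qquad b=b(y-s,s).
\]
Since $\int_0^\pi p(y-2s)\,ds=0$, we may subtract a constant from the coefficient of $p(y-2s)$:
\begin{equation}\label{avg}
q(y)=\frac1\pi\int_0^\pi\big[(1-\tau b)\,p(y)+\tau(b-4c)\,p(y-2s)\big]\,ds .
\end{equation}
Here $1-\tau b>0$, so the absolute values of the two coefficients add up to
\[
d:=1-\tau b+\tau|b-4c| .
\]
On $\Sigma$ we have $b\ge4c$, hence $d=1-4c\tau$. Elsewhere $b\ge-2c$, hence $d\le1+8c\tau$. Therefore, for every $y$,
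\begin{equation}\label{mass}
\frac1\pi\int_0^\pi d(y-s,s)\,ds\le\frac34(1-4c\tau)+\frac14(1+8c\tau)=1-c\tau .
\end{equation}
This proves the case $r=\infty$.

For $r=2$, apply the Cauchy-Schwarz inequality to \eqref{avg}, use \eqref{mass}, and integrate in $y$:
\[
\int_\T q^2\le\frac{1-c\tau}{\pi}\int_\Omega\big[(1-\tau b)\,p(t+x)^2+\tau|b-4c|\,p(t-x)^2\big].
\]
The change of variables $\sigma$ preserves $b$ and turns $p(t-x)$ into $p(t+x)$. So the last integral equals $\int_\Omega d\cdot p(t+x)^2$, which is at most $\pi(1-c\tau)\int_\T p^2$ by \eqref{mass}.
\end{proof}

\subsection{The Kernel and Range equations}

We choose the constants in the following order.
\begin{itemize}
\item Take $\rho>0$ such that $\|F(H)\|_\infty\le c\rho/6$ for all $|\e|\le1$.
\item Take $M\ge c$ such that $|F|,|F_u|\le M$ whenever $|u|\le\|H\|_\infty+2\rho+1$ and $|\e|\le1$. Put $\tau:=1/(4M)$ and $\theta:=1-c\tau/2$.
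\item By uniform continuity, take $\delta\in(0,1]$ such that
\begin{equation}\label{delta}
\big|F_u(\zeta,H(\zeta)+v+w;\e)-F_u(\zeta,H(\zeta)+v;0)\big|\le c
\end{equation}
whenever $\zeta\in\oO$, $|v|\le2\rho$ and $|w|,|\e|\le\delta$.
\end{itemize}
From now on we assume
\begin{equation}\label{small}
|\e|\le\delta,\qquad \kappa M|\mu|\le\min\{\delta,\,c\tau/4\}.
\end{equation}

Consider pairs $z=(p,w)$ in which $p$ has zero mean, with the norms $\|z\|_r:=\|p\|_r+\|w\|_r$. The set
\[
\cB:=\big\{z\in C(\T)\times C(\oO)\ :\ \textstyle\int_\T p=0,\ \ \|z\|_\infty\le\rho,\ \ \|w\|_\infty\le\delta\big\}
\]
is convex, and complete for $\|\cdot\|_\infty$. Put $u_z:=H+Jp+w$ and define
\begin{equation}\label{T}
T(z):=\big(\,p-\tau QF(u_z),\ \mu KF(u_z)\,\big).
\end{equation}
The fixed points of $T$ are the solutions of \eqref{LS}. We can write $T(z)=(p,0)+BF(u_z)$, where
\[
Bg:=(-\tau Qg,\ \mu Kg),\qquad \|Bg\|_r\le(2\tau+\kappa|\mu|)\|g\|_r\le3\tau\|g\|_r .
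\]
The linearizations of $T$ have the form $T_az:=(p,0)+B\big(a(Jp+w)\big)$. If $a$ satisfies \eqref{adm}, then Lemma \ref{key} gives, for $r=2,\infty$,
\begin{equation}\label{contr}
\|T_az\|_r\le(1-c\tau)\|p\|_r+2\tau M\|w\|_r+2\kappa M|\mu|\,\|z\|_r\le\theta\|z\|_r .
\end{equation}
In the last step we used $2\tau M=\frac12\le1-c\tau$ and \eqref{small}.

For $z\in\cB$, the function $a=F_u(u_z)$ does satisfy \eqref{adm}. This follows from (F2) and \eqref{delta}, because $Jp$ takes opposite values at $\zeta$ and $\sigma\zeta$. Condition \eqref{adm} is preserved by averaging. So, for $z,\tilde z\in\cB$, it also holds for
\[
a:=\int_0^1F_u\big(u_{sz+(1-s)\tilde z}\big)\,ds,
\]
and for this $a$ we have $T(z)-T(\tilde z)=T_a(z-\tilde z)$. Thus
\[
\|T(z)-T(\tilde z)\|_\infty\le\theta\|z-\tilde z\|_\infty .
\]
Moreover $\|T(0)\|_\infty\le3\tau\cdot c\rho/6=(1-\theta)\rho$, so $\|T(z)\|_\infty\le\rho$ on $\cB$. The second component of $T(z)$ is bounded by $\kappa M|\mu|\le\delta$. Hence $T$ is a contraction of $\cB$ into itself, and the iterates
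\[
z_n=(p_n,w_n):=T^n(0)
\]
converge uniformly to a solution $z=(p,w)$ of \eqref{LS}. Set $u:=u_z$.

\subsection{The $H^1$-estimate and higher regularity}

We complete the proofs of both parts of Proposition \ref{main} at once, part (i) being the case $j=0$. For every $j\ge0$ the hypotheses imply that $H\in X_j$, by Lemma \ref{lin}, and that $\partial_t^l\partial_u^iF$ is continuous in $(t,x,u)$ for $l+i\le j+1$.

\medskip\noindent
{\bf Step 1:} $p\in H^{j+1}(\T)$.

\smallskip
Each $z_n$ has continuous time derivatives up to order $j$, and a time derivative of order $j+1$ in $L^2$. Indeed, $H$ has this property, and it is preserved by $J$, $Q$, $K$ and by composition with $F$ (use the chain rule in $t$, for a.e.\ fixed $x$).

Put $u_n:=u_{z_n}$ and $a_n:=F_u(u_n)$. For $1\le m\le j+1$,
\[
\partial_t^m\big[F(u_n)\big]=a_n\,\partial_t^mu_n+P_{m,n},
\]
where $P_{m,n}$ is a polynomial, with coefficients depending only on $m$, in the functions $\partial_t^lu_n$ with $l<m$ and $(\partial_t^l\partial_u^iF)(u_n)$ with $l+i\le m$. For instance $P_{1,n}=F_t(u_n)$. Differentiating $z_{n+1}=T(z_n)$ we obtain
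\begin{equation}\label{rec}
\partial_t^mz_{n+1}=T_{a_n}\partial_t^mz_n+B\big(a_n\,\partial_t^mH+P_{m,n}\big).
\end{equation}

We claim that $\sup_n\|\partial_t^mz_n\|_r<\infty$, with $r=\infty$ for $0\le m\le j$ and $r=2$ for $m=j+1$. For $m=0$ this holds because $z_n\in\cB$. If it holds for all orders below $m$, then $P_{m,n}$ is bounded in $L^\infty$ uniformly in $n$. Since $\partial_t^mH\in L^r$, formulas \eqref{contr} and \eqref{rec} give
\[
\|\partial_t^mz_{n+1}\|_r\le\theta\,\|\partial_t^mz_n\|_r+C_m .
\]
As $z_0=0$, it follows that $\|\partial_t^mz_n\|_r\le C_m/(1-\theta)$ for all $n$, which proves the claim.

Thus $(p_n)$ is bounded in $H^{j+1}(\T)$, and its uniform limit $p$ lies in that space with the same bound. By the Sobolev embedding in one dimension, $Jp\in X_j$.

\medskip\noindent
{\bf Step 2:} $w\in X_j$.

\smallskip
Recall that $w=\mu KF(u)$ and that $u-w=H+Jp\in X_j$. For $j=0$, Lemma \ref{lin} gives $w\in X_0$ directly. Let $j\ge1$, so that $\beta\in C^{j-1}([0,\pi])$. If $u\in C^i(\oO)$ with $i<j$, then $F(u)\in C^i(\oO)$, so $w$ and $u$ lie in $C^{i+1}(\oO)$. Starting from $i=0$ we reach $u,w\in C^j(\oO)$. Then $F(u)=\beta u^{2k}+S(u)$ lies in $H^j(\Omega)$, and so $w\in H^{j+1}(\Omega)$.

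\medskip
Hence $u\in E\cap X_j$, and $u$ solves \eqref{PF}. The numbers $\rho,M,\tau,\theta$ do not depend on $\e$ or $\mu$. The other bounds in Steps 1 and 2 depend on the parameters only through the $C^j$ norms of $S,S_t,S_u$ on a fixed bounded set, and for $j=0$ these are controlled by (F1). This proves Proposition \ref{main}. \qed

\begin{rem}[Local uniqueness]\label{uniq}
Given $R>0$, for small $|\e|$ and small $\mu\ne0$ equation \eqref{PF} has at most one weak solution $u\in E$ with $\|u\|_\infty\le R$. To see this, choose $\rho\ge R+\|H\|_\infty+2$ above. Testing the equation with smooth elements of $N$ gives $QF(u)=0$. Put $w:=\mu KF(u)$, so that $\|w\|_\infty\le\delta$. Then $v:=u-H-w$ solves the homogeneous problem, so by d'Alembert's formula $v=Jp$ with $p$ of zero mean. Since $p=\frac12Qv$, the profile $p$ is continuous and $\|p\|_\infty\le\|v\|_\infty$. Thus $(p,w)$ lies in $\cB$ and is the fixed point of $T$.
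\end{rem}

\section{Proof of Theorems 1 and 2}

Let $H:=Kh$, and let $\Theta$ be as in \eqref{Theta}. By Lemma \ref{rect}, $\Theta=H+H\circ\sigma$, so $\Theta$ is continuous on $\oO$. It has a strict constant sign in $\Omega$. In Theorem \ref{t1} this is clear from the definition of $\Theta$. In Theorem \ref{t2} it holds because Lemma \ref{rect} also gives $\Theta=H_0+H_0\circ\sigma$. So in both cases there is a sign $\eta\in\{1,-1\}$ such that
\begin{equation}\label{sign}
\eta\beta\Theta\ge0\ \text{ on }\oO,\qquad \eta\beta\Theta>0\ \text{ on }\Sigma .
\end{equation}
From here on, Theorem \ref{t1} is the case where $\beta$ is constant and $\cR=0$, and then \eqref{Rj} is trivial.

For $\e=0$ take $u=0$. For $\e\ne0$ the substitution $u=\e U$ turns the equation in \eqref{P} into $\square U=h+\mu F(t,x,U;\e)$, with
\[
\mu:=\eta\e^{2k},\qquad F:=\eta\beta(x)U^{2k}+S,\qquad S:=\eta\,\e^{-2k}\cR(t,x,\e U).
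\]
Set $S:=0$ for $\e=0$. By \eqref{R}, on bounded sets $S$ and $S_U$ tend to zero uniformly as $\e\to0$, and $S_t$ stays bounded. This is (F1).

To check (F2), fix $\zeta=(t,x)$ and $v\in\R$. The numbers $H(\zeta)+v$ and $H(\sigma\zeta)-v$ have sum $\Theta=\Theta(\zeta)$, so they equal $\Theta/2+s$ and $\Theta/2-s$ for some real $s$. Since $\beta(\pi-x)=\beta(x)$, the left side of (F2) is
\begin{align*}
2k\eta\beta\Big[\Big(\frac\Theta2+s\Big)^{2k-1}+\Big(\frac\Theta2-s\Big)^{2k-1}\Big]
&=4k\eta\beta\sum_{i=0}^{k-1}\binom{2k-1}{2i}\Big(\frac\Theta2\Big)^{2k-1-2i}s^{2i}\\
&\ge4k\eta\beta\Big(\frac\Theta2\Big)^{2k-1}.
\end{align*}
The inequality holds by \eqref{sign}, because only odd powers of $\Theta$ occur. The last expression does not depend on $v$. It is continuous, nonnegative on $\oO$, and positive on the compact set $\Sigma$. This is (F2).

Proposition \ref{main}(i) now gives a weak solution $u=\e U\in E$ with $\|u\|_E\le C|\e|$. Under the regularity hypotheses, Proposition \ref{main}(ii) gives $u\in X_j$. Finally,
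\[
\partial_t^l\partial_x^m\partial_U^nS=\eta\,\e^{n-2k}\,(\partial_t^l\partial_x^m\partial_u^n\cR)(t,x,\e U).
\]
For $l+m+n\le j+1$ and $m\le j$, this is bounded on bounded sets uniformly in $|\e|\le1$: by \eqref{Rj} if $n\le2k$, and by continuity if $n>2k$. So under \eqref{Rj} the function $U$ is bounded in $X_j$, that is, $\|u\|_{X_j}\le C_j|\e|$. \qed

\begin{rem}\label{weaker}
The sign hypotheses on $\beta$ and $H_0$ were used only through \eqref{sign}, which is strictly weaker. For example, let $\beta=1$ and $h=1+4\sin2x$. The time average of any solution of $\square H_0=h$ is $\frac12x(\pi-x)+\sin2x$, which changes sign. Yet $\Theta=x(\pi-x)$, so the conclusions of Theorem \ref{t2} hold.
\end{rem}

\section{Proof of Theorem 3}

In \eqref{PF} take $h=0$, $\beta=0$, $S=f$ and $\mu=\e$. Then $H=0$ and (F1) holds. Either symmetry assumption gives $f_2(\pi-x,-v)=f_2(x,v)$, so
\[
f(\zeta,v)-f(\sigma\zeta,-v)=f_1(\zeta,v)-f_1(\sigma\zeta,-v).
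\]
Differentiating in $v$ we get $f_u(\zeta,v)+f_u(\sigma\zeta,-v)\ge2\gamma$, which implies (F2) with $c=\gamma/3$. Both assertions follow from Proposition \ref{main}. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lin}]
We use Duhamel's formula with $x$ as the evolution variable:
\begin{align*}
(Gg)(t,x)&:=-\frac12\int_0^x\int_{t-x+s}^{t+x-s}g(y,s)\,dy\,ds,\\
(Kg)(t,x)&:=(Gg)(t,x)-\frac{x}{2\pi^2}\int_\T(Gg)(y,\pi)\,dy .
\end{align*}
The triangles of integration for two points at distance $\ell$ differ by a set of area $O(\ell)$. By the Cauchy-Schwarz inequality, $G$ is therefore bounded from $L^2(\Omega)$ to $C^{1/2}(\oO)$.

Put $(A_\pm g)(t,x):=\int_0^xg(t\pm(x-s),s)\,ds$. These operators are bounded on $C(\oO)$ and, by Cauchy-Schwarz and Fubini, on $L^2(\Omega)$. For smooth $g$,
\begin{gather*}
\partial_tA_\pm g=A_\pm g_t,\qquad \partial_xA_\pm g=g\pm A_\pm g_t,\\
\partial_tGg=-\tfrac12(A_+g-A_-g),\qquad \partial_xGg=-\tfrac12(A_+g+A_-g).
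\end{gather*}
By the first line, induction and density, $A_\pm$ are bounded on every $C^j(\oO)$ and $H^j(\Omega)$. By the second line $G$, and hence $K$, gains one derivative in both scales. The same formulas give
\[
\square Kg=\square Gg=g,\qquad \frac{d}{dt}(Gg)(t,\pi)=-\frac\pi2\,(Qg)(t+\pi).
\]
By density these identities hold in the sense of distributions for all $g\in L^2(\Omega)$.

We always have $(Kg)(t,0)=0$. If $Qg=0$, then $(Gg)(\cdot,\pi)$ is constant, so $(Kg)(t,\pi)=0$ and $Kg\in E$. Finally, $K$ is bounded and commutes with time translations, so it commutes with $\partial_t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rect}]
In the coordinates $s_\pm=t\pm x$ we have $\square=4\partial_{s_+}\partial_{s_-}$ and $dt\,dx=\frac12ds_+ds_-$, and the sides of $D(t,x)$ are parallel to the axes. So for smooth $H$,
\[
\frac12\int_{D(t,x)}\square H=H(t,x)+H(t+\pi,\pi-x)-H(t+x,0)-H(t+\pi-x,\pi).
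\]
The identity extends to $H\in C(\oO)$ with $\square H\in L^2(\Omega)$. Indeed, apply the same computation to mollifications of $H$ on a slightly smaller rectangle, remove the mollification, and let the rectangle increase to $D(t,x)$. For $H\in E$ the last two terms vanish.
\end{proof}

\section*{References}
{\footnotesize
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

[B07] Berti, M.: {\sl Nonlinear Oscillations of Hamiltonian PDEs}, Birkh\"auser, Boston, 2007.

[BB06] Berti, M.; Biasco, L.: {\sl Forced vibrations of wave equations with non-monotone nonlinearities}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 23 (2006), no. 4, 439--474; arXiv:math/0410619.

[BCN80] Br\'ezis, H.; Coron, J.-M.; Nirenberg, L.: {\sl Free vibrations for a nonlinear wave equation and a theorem of P. Rabinowitz}, Comm. Pure Appl. Math. 33 (1980), 667--684.

[BN78] Br\'ezis, H.; Nirenberg, L.: {\sl Forced vibrations for a nonlinear wave equation}, Comm. Pure Appl. Math. 31 (1978), 1--30.

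[CCD11] Caicedo, J. F.; Castro, A.; Duque, R.: {\sl Existence of solutions for a wave equation with non-monotone nonlinearity and a small parameter}, Milan J. Math. 79 (2011), 207--220.

[CCDS17] Caicedo, J. F.; Castro, A.; Duque, R.; Sanju\'an, A.: {\sl The semilinear wave equation with non-monotone nonlinearity: a review}, Rend. Istit. Mat. Univ. Trieste 49 (2017), 207--214.

[C83] Coron, J.-M.: {\sl Periodic solutions of a nonlinear wave equation without assumption of monotonicity}, Math. Ann. 262 (1983), 273--285.

[DST68] De Simon, L.; Torelli, G.: {\sl Soluzioni periodiche di equazioni a derivate parziali di tipo iperbolico non lineari}, Rend. Sem. Mat. Univ. Padova 40 (1968), 380--401.

[H67] Hale, J. K.: {\sl Periodic solutions of a class of hyperbolic equations containing a small parameter}, Arch. Rational Mech. Anal. 23 (1967), 380--398.

[H82] Hofer, H.: {\sl On the range of a wave operator with nonmonotone nonlinearity}, Math. Nachr. 106 (1982), 327--340.

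[L69] Lovicarov\'a, H.: {\sl Periodic solutions of a weakly nonlinear wave equation in one dimension}, Czechoslovak Math. J. 19 (1969), 324--342.

[R67] Rabinowitz, P. H.: {\sl Periodic solutions of nonlinear hyperbolic partial differential equations}, Comm. Pure Appl. Math. 20 (1967), 145--205.

[R71] Rabinowitz, P. H.: {\sl Time periodic solutions of nonlinear wave equations}, Manuscripta Math. 5 (1971), 165--194.

[S14] Sanju\'an, A.: {\sl Membranas vibrantes}, doctoral thesis, Universidad Nacional de Colombia, Bogot\'a, 2014.

[V64] Vejvoda, O.: {\sl Periodic solutions of a linear and weakly nonlinear wave equation in one dimension, I}, Czechoslovak Math. J. 14 (1964), 341--382.

[W81] Willem, M.: {\sl Density of the range of potential operators}, Proc. Amer. Math. Soc. 83 (1981), 341--344.

[Z60] Zarantonello, E. H.: {\sl Solving functional equations by contractive averaging}, Technical Summary Report 160, Mathematics Research Center, University of Wisconsin, Madison, 1960.

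}
\end{document}
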